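\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tcolorbox}
\usepackage[colorlinks=true,allcolors=teal]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ALG}{\mathsf{ALG}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\d}{\mathrm{d}}

\title{Tight Minimization Prophet Inequalities with Bounded Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{cost-minimization prophet inequality}, an algorithm sees $n$ IID costs one at a time and must accept exactly one. For costs in $[1,b]$, Li and Wu (2026) placed the optimal competitive ratio between $b^{\kappa}/(1+\ln b)$ and $b^{\kappa}$, where $\kappa=(1-1/n)^n$, and asked for this gap to be closed.

We close it. For all $n\ge2$ and $b>1$, the optimal ratio is $\Theta\big(b^{\kappa}/\min\{n,1+\ln b\}^{1-\kappa}\big)$. We give its exact value through a scalar recursion, and a closed form that is accurate to a factor $1+o(1)$ as $b\to\infty$, uniformly in $n$. The worst case over $n$ is $(1+o(1))(eb)^{1/e}/(\ln b)^{1-1/e}$.

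We also bound the loss from not knowing the distribution. Thresholds that depend only on $b$ and $n$ are always within a factor $5$ of the optimal ratio. No distribution-oblivious algorithm attains that ratio exactly, for any $n$ and $b$. However, an adaptive oblivious algorithm comes within a factor $1+o(1)$ when $b\to\infty$ and $n/\ln b\to\infty$.
\end{abstract}

\section{Introduction}

Prophet inequalities, which go back to Krengel and Sucheston~\cite{KS77}, compare an online stopping rule with a prophet who sees all realizations in advance. For rewards, the rule can secure a constant fraction of the prophet's expected value. For costs, the rule has to accept something, and the risk of being left with an expensive last variable rules out any constant ratio, even for IID variables~\cite{EHLM17,LM24}.

Li and Wu~\cite{LW26} recently studied \emph{$b$-bounded} distributions, those supported on $[1,b]$. Let $R_n(b)$ be the best competitive ratio for $n$ IID costs from a known $b$-bounded distribution. Let $\widetilde R_n(b)\ge R_n(b)$ be the best ratio of a \emph{distribution-oblivious} algorithm, which knows only $n$ and $b$. Throughout, we write
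\[
\beta=1-\frac1n,\qquad \kappa=\beta^n\in\Big[\frac14,\frac1e\Big).
\]
Li and Wu proved
\begin{equation}\label{eq:LW}
\frac{b^\kappa}{1+\ln b}\le R_n(b)\le\widetilde R_n(b)\le b^\kappa ,
\end{equation}
where the last bound is achieved by the predetermined thresholds $b^{\beta^{n-t}}$, $t=1,\dots,n$. To our knowledge these are the best bounds stated so far. Closing the gap is the first open problem of~\cite{LW26}:
\begin{center}\emph{What is the true value of $R_n(b)$?}\end{center}
Since \eqref{eq:LW} treats the two information models alike, it also raises a second question:
\begin{center}\emph{Does knowing the distribution improve the competitive ratio at all?}\end{center}

\subsection{Our Contributions}

We start with an exact formula. Let $\phi(y)=ny^\beta-(n-1)y$, which increases from $0$ to $1$ on $[0,1]$. For $\alpha\ge0$, define
\begin{equation}\label{eq:rec}
y_0=0,\qquad y_j=\frac{n\,y_{j-1}^{\beta}+\alpha}{n-1}\quad(j=1,\dots,n).
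\end{equation}

\begin{theorem}\label{thm:exact}
For every $n\ge2$ and $b>1$, there is a unique $\alpha>0$ with $y_n<1$ and $\phi(y_n)+\alpha b=1$. For this $\alpha$,
\[
R_n(b)=\frac1{1-\alpha(b-1)} .
\]
\end{theorem}

For example, $R_2(b)=\frac12+\big((1+\sqrt b)/8\big)^{1/2}$. Recursion~\eqref{eq:rec} is that of Hill and Kertz~\cite{HK82}, here with a different boundary condition. Theorem~\ref{thm:exact} should be viewed as an explicit consequence of their theory, as developed by Kertz~\cite{Ker86} (see Section~\ref{sec:related}). The formula does not reveal how $R_n(b)$ grows. Our first main result determines the growth, including the leading constant. Let
\[
L(x)=(n-1)\big(1-x^{-1/(n-1)}\big).
\]

\begin{theorem}\label{thm:asymp}
As $b\to\infty$, uniformly in $n\ge2$,
\[
R_n(b)=(1+o(1))\cdot\kappa^{1-\kappa}\cdot\frac{(b\,L(b))^{\kappa}}{L(b^\kappa)} .
\]
Consequently, for all $n\ge 2$ and $b>1$, with absolute implied constants,
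\[
R_n(b)=\Theta\left(\frac{b^\kappa}{\min\{n,1+\ln b\}^{1-\kappa}}\right).
\]
\end{theorem}

The two extreme regimes, as $b\to\infty$, are
\begin{equation}\label{eq:regimes}
R_n(b)\sim\Big(\frac{\kappa}{n-1}\Big)^{1-\kappa}b^\kappa\quad(n\text{ fixed}),\qquad
R_n(b)\sim\frac{(eb)^{1/e}}{(\ln b)^{1-1/e}}\quad\Big(\frac n{\ln b}\to\infty\Big).
\end{equation}
The second expression is also the asymptotic value of $\sup_nR_n(b)$ (Appendix~\ref{app:limit}). For large $n$, therefore, neither end of \eqref{eq:LW} has the right order.

We next show that the improved order can be reached without knowing the distribution.

\begin{theorem}\label{thm:fixed}
For every $n\ge2$ and $b>1$, there are thresholds depending only on $n$ and $b$ whose competitive ratio is at most $5R_n(b)$. As $b\to\infty$, the factor $5$ can be replaced by $3+o(1)$, uniformly in $n$.
\end{theorem}

One might hope to reduce this factor to $1$. That is impossible, even with randomization and adaptivity.

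\begin{theorem}\label{thm:sep}
For every $n\ge2$ and $b>1$, we have $\widetilde R_n(b)>R_n(b)$. Moreover, for each fixed $n$, $\liminf_{b\to\infty}\widetilde R_n(b)/R_n(b)>1$.
\end{theorem}

The loss does vanish in the second regime of \eqref{eq:regimes}.

\begin{theorem}\label{thm:adaptive}
If $b\to\infty$ and $n/\ln b\to\infty$, then
\[
\widetilde R_n(b)\sim R_n(b)\sim\frac{(eb)^{1/e}}{(\ln b)^{1-1/e}} .
\]
This is achieved by a deterministic oblivious algorithm that revises its threshold sequence once.
\end{theorem}

\subsection{A Technical Overview}

Let $G$ be the survival function, so that the prophet pays $\OPT=\int G^n$. The upper bound of~\cite{LW26} applies H\"older's inequality at every step, each time against the whole of $\OPT$. We instead cut $[1,b]$ at the optimal thresholds and charge each piece of $\OPT$ once, using a tangent to $g\mapsto g^n$. Recursion~\eqref{eq:rec} makes the resulting sum telescope. Equality holds for a \emph{staircase} distribution, whose atoms lie at its own optimal thresholds. To solve the recursion asymptotically, we find a scaling and a shift that turn it into $x\mapsto x^\beta$, up to a total relative error of $O(1/\ln b)$.

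For unknown distributions, we use the thresholds of a staircase that spreads the prophet's cost almost evenly over its steps. A potential function bounds the algorithm's cost by a product of $n$ survival probabilities, and the AM--GM inequality compares this product with $\OPT$.

The obstacle to exact optimality is \emph{truncation}. By moving the upper tail of a hard distribution to just below a threshold, the adversary helps the prophet but not the algorithm. This yields Theorem~\ref{thm:sep}. When $n\gg\ln b$, the early observations reveal roughly where such a concentration of mass lies. The algorithm can then lower its thresholds briefly at that point, which yields Theorem~\ref{thm:adaptive}.

\subsection{Related Works}\label{sec:related}

\paragraph{Cost Minimization.}
Livanos and Mehta~\cite{LM24,LM25} obtained distribution-dependent ratios through hazard rates and extreme value theory. Azar, Biran and Fiat~\cite{ABF26} allow several selections, and Azar and Biran~\cite{AB26} allow extra copies of the instance. The closest work is~\cite{LW26}. We use its bounds \eqref{eq:LW}, its expression for the cost of a threshold sequence, and its idea of bounding survival probabilities by AM--GM.

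\paragraph{Maximization with Known Distributions.}
Hill and Kertz~\cite{HK82} found the sharp IID ratio and difference inequalities, using extremal distributions with atoms at the optimal thresholds. Kertz~\cite{Ker86} identified the limiting ratio, about $0.745$; see also~\cite{CFHOV21}. He also described, by conjugate duality, all attainable pairs of online and prophet values for IID variables in $[0,1]$. Under the reflection $X\mapsto(b-X)/(b-1)$, that description determines $R_n(b)$ implicitly. We therefore claim no new method for Theorem~\ref{thm:exact} or its limit in Appendix~\ref{app:limit}, although we prove both directly. We are not aware of earlier versions of Theorems~\ref{thm:asymp}--\ref{thm:adaptive}.

\paragraph{Maximization with Unknown Distributions.}
With no information on the distribution, the best IID ratio is $1/e$~\cite{CDFS22}. Feng, Jin, Wu and Xiang~\cite{FJWX26} achieve $0.7419$ knowing only the expected maximum. They also separate such algorithms strictly from fully informed ones, a statement analogous to Theorem~\ref{thm:sep} in a different model.

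\subsection{Organization}

Section~\ref{sec:prelim} sets up notation and defines staircases. Section~\ref{sec:known} treats known distributions, and Section~\ref{sec:oblivious} treats unknown ones. Appendix~\ref{app:limit} computes the worst case over $n$.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Model.}
IID costs $X_1,\dots,X_n\in[1,b]$ arrive in order. Each is irrevocably accepted or rejected, and $X_n$ must be accepted if it is reached. We write $\ALG$ for the algorithm's expected cost and $\OPT=\E[\min_tX_t]$. The competitive ratio is the supremum of $\ALG/\OPT$ over $b$-bounded distributions. The infimum defining $\widetilde R_n(b)$ ranges over all oblivious algorithms, including randomized and history-dependent ones.

\paragraph{Notations.}
Let $X$ be a generic cost, $F(x)=\Pr[X\le x]$ and $G=1-F$. Then
\begin{equation}\label{eq:opt}
\OPT=\int_0^bG(x)^n\,\d x,\qquad\text{and hence}\qquad G(x)^n\le\frac{\OPT}{x}\quad(x>0).
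\end{equation}
Define $v_n=b$ and $v_{t-1}=\E[\min\{X,v_t\}]=\int_0^{v_t}G$, so that $1\le v_0\le\dots\le v_n$. By backward induction, for $t<n$, the least expected cost achievable after rejecting $X_1,\dots,X_t$ is $v_t$. In particular, the optimal online algorithm pays $v_0$.

An algorithm with thresholds $\theta_1,\dots,\theta_n=b$ accepts the first $X_t\le\theta_t$. It reaches step $t$ with probability $P_t=\prod_{j<t}G(\theta_j)$. The \emph{cost of step $t$} is $P_t\,\E[X\mathbf 1(X\le\theta_t)]$.

\begin{lemma}[cf.~\cite{LW26}]\label{lem:cost}
For any number $\theta_0$, we have $\ALG=\theta_0+\sum_{t=1}^nP_t\big(\int_0^{\theta_t}G-\theta_{t-1}\big)$.
\end{lemma}
\begin{proof}
Step $t$ costs $P_t\int_0^{\theta_t}G-P_{t+1}\theta_t$. Sum over $t$, using $P_1=1$ and $P_{n+1}=0$.
\end{proof}

\paragraph{Staircases.}
Given heights $1>\gamma_1>\dots>\gamma_n>0$ and a scale $d_1>0$, put
\[
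\ell_1=\frac{d_1}{1-\gamma_1},\qquad \ell_t=d_t=\frac{d_{t-1}}{\gamma_t}\quad(2\le t\le n).
\]
Let $\theta_0=1+\gamma_1\ell_1$. For $t\ge1$, let $\theta_t=1+\ell_1+\dots+\ell_t$ and $J_t=[\theta_t-\ell_t,\theta_t)$. If $\theta_n=b$, the intervals $J_t$ partition $[1,b)$. The \emph{staircase} is then the $b$-bounded distribution with $G=\gamma_t$ on $J_t$.

\begin{lemma}\label{lem:stair}
For $1\le t\le n$, we have $\theta_t-\theta_{t-1}=d_t$ and $\theta_{t-1}=1+\sum_{j\le t}\gamma_j\ell_j$. Hence the staircase has $v_t=\theta_t$ for all $0\le t\le n$. Its prophet pays $1+\sum_t\gamma_t^n\ell_t$.
\end{lemma}
\begin{proof}
The first identity is immediate. The second follows from $\gamma_j\ell_j=d_{j-1}$ for $j\ge2$. It says that $\theta_{t-1}=\int_0^{\theta_t}G$, which is the recursion defining $v_t$. The last claim is \eqref{eq:opt}.
\end{proof}

\section{Optimal Online Algorithm with Known Distribution}\label{sec:known}

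We first check that the $\alpha$ of Theorem~\ref{thm:exact} is well defined. As a function of $\alpha$, the value $y_n$ is continuous, strictly increasing and unbounded, and it vanishes at $0$. While $y_n$ runs from $0$ to $1$, the quantity $\phi(y_n)+\alpha b$ increases strictly from $0$ to a value above $1$. So exactly one $\alpha$ qualifies, and $0<\alpha<1/b$.

For this $\alpha$ we have $0=y_0<y_1<\dots<y_n<1$. For $1\le t\le n+1$, set $\gamma_t=y_{n+1-t}^{1/n}$ and $a_t=n\gamma_t^{n-1}$. Then $a_{n+1}=0$ and
\begin{equation}\label{eq:a}
(n-1)\gamma_t^n=a_{t+1}+\alpha\quad(1\le t\le n),\qquad a_1-a_2=\phi(y_n)+\alpha=1-\alpha(b-1).
\end{equation}

\subsection{Upper Bound on the Competitive Ratio}

\begin{lemma}\label{lem:ub}
Every $b$-bounded distribution satisfies $\OPT\ge(1-\alpha(b-1))\,v_0$.
\end{lemma}
\begin{proof}
By convexity and \eqref{eq:a}, every $g\ge0$ satisfies
\begin{equation}\label{eq:tangent}
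g^n\ge a_tg-a_{t+1}-\alpha,
\end{equation}
with equality at $g=\gamma_t$. Apply this to $g=G(x)$, with $t=1$ on $[1,v_1)$ and with index $t$ on $[v_{t-1},v_t)$ for $t\ge2$. The integrals of $G$ over these intervals are $v_0-1$ and $v_{t-1}-v_{t-2}$, respectively. Therefore
\begin{align*}
\OPT-1&\ge a_1(v_0-1)-a_2(v_1-1)+\sum_{t=2}^n\big(a_t(v_{t-1}-v_{t-2})-a_{t+1}(v_t-v_{t-1})\big)-\alpha(b-1)\\
&=(a_1-a_2)(v_0-1)-\alpha(b-1)\\
&=(1-\alpha(b-1))\,v_0-1,
\end{align*}
where the sum telescopes to $a_2(v_1-v_0)$ and the last equality uses \eqref{eq:a}.
\end{proof}

\subsection{Lower Bound on the Competitive Ratio}\label{sec:lb}

Take the staircase with heights $\gamma_1,\dots,\gamma_n$, choosing $d_1$ so that $\theta_n=b$. We call it the \emph{extremal staircase}. By Lemma~\ref{lem:stair}, the intervals used in the proof of Lemma~\ref{lem:ub} are exactly $J_1,\dots,J_n$. Thus \eqref{eq:tangent} is tight wherever it is applied, and Lemma~\ref{lem:ub} holds with equality. This proves Theorem~\ref{thm:exact}.

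\paragraph{Remark.}
For $n=2$ we have $y_2=2\sqrt\alpha+\alpha$, and the boundary condition becomes $1-\sqrt{y_2}=\sqrt{\alpha b}$. Its solution is $\alpha^{-1/2}=u(u+\sqrt2)$ with $u=(1+\sqrt b)^{1/2}$, which gives the formula for $R_2(b)$ stated earlier. When $b=49$, the extremal staircase takes the values $1,7,49$ with probabilities $\frac7{12},\frac4{12},\frac1{12}$. Here $v_0=7/2$ and $\OPT=7/3$, so $R_2(49)=3/2$. The upper bound in \eqref{eq:LW} is $\sqrt7\approx2.65$.

\subsection{A Closed Form for the Competitive Ratio}

All limits in this subsection are as $b\to\infty$, uniformly in $n$. We use two facts about $L$. First, $1-1/x\le L(x)\le\ln x$ for $x\ge1$. Second, $s\mapsto L(e^s)$ is increasing and concave and vanishes at $0$, so
\begin{equation}\label{eq:slow}
\ln x\sim\ln x'\quad\Longrightarrow\quad L(x)\sim L(x')\qquad(x,x'>1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:asymp}]
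We first choose a shift for the recursion, then solve the shifted recursion, and finally read off the ratio.

\emph{Step 1: the shift.}
By \eqref{eq:LW}, $R_n(b)\to\infty$, so Theorem~\ref{thm:exact} gives $\alpha\sim1/b$. Put $w_j=\kappa y_j$. Since $\kappa^{1-\beta}=\beta$, recursion \eqref{eq:rec} becomes
\[
w_0=0,\qquad w_j=w_{j-1}^\beta+\frac{\kappa\alpha}{n-1}.
\]
The function $c^\beta-c$ increases from $0$ to $\kappa/(n-1)$ on $[0,\kappa]$. Choose $c\in(0,\kappa)$ with $c^\beta-c=\kappa\alpha/(n-1)$, and let $B=c^{-\beta}$. The equation for $c$ reads $L(B)/B=\kappa\alpha$.

Since $B>\beta^{1-n}\ge2$, we have $\frac12\le L(B)\le\ln B$. Hence $\ln B\sim\ln b$, and \eqref{eq:slow} gives
\begin{equation}\label{eq:B}
B\sim b\,L(b)/\kappa .
\end{equation}
In particular, $c\le1/B\to0$.

\emph{Step 2: the shifted recursion.}
Let $x_j=w_j+c$ and $p_j=c/x_j\in(0,1]$. Then
\[
x_j=w_{j-1}^\beta+c^\beta=x_{j-1}^\beta\big(1+H(p_{j-1})\big),\qquad\text{where } H(p)=p^\beta+(1-p)^\beta-1\ge0 .
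\]
It follows that $x_j\ge c^{\beta^j}$. By concavity in $j$, we have $1-\beta^j\ge(1-\kappa)j/n\ge j/(2n)$ for $j\le n$. Thus $p_j\le c^{j/(2n)}$.

Using $1-p^{1/n}\le\frac1n\ln\frac1p$, $(1-p)^\beta\le1-\beta p$ and $\beta\ge\frac12$, we get
\[
H(p)\le\frac1n\Big(p^\beta\ln\frac1p+p\Big)\le\frac3n\,p^{1/4}.
\]
Since $H(p_0)=H(1)=0$,
\[
0\le\ln x_n-\kappa\ln c\le\sum_{j=1}^{n-1}H(p_j)\le\frac3n\sum_{j\ge1}c^{j/(8n)}\le\frac{24}{\ln(1/c)}\to0 .
\]
Therefore $w_n=x_n-c\sim c^\kappa$.

\emph{Step 3: the ratio.}
Let $U=y_n^{-\beta}$. By Step 2, $U\sim\kappa^\beta B^\kappa=\kappa B^\kappa/\beta$, so $\ln U\sim\kappa\ln b$. Direct substitution gives
\[
\phi(y_n)=\frac{1+L(U)}U,\qquad \beta\,(1+L(U))=L(U)+\beta\,U^{-1/(n-1)} .
\]
The last term is $o(L(U))$, because $L(U)\,U^{1/(n-1)}\ge\ln U\to\infty$. With \eqref{eq:slow}, we obtain $\phi(y_n)\sim L(b^\kappa)/(\kappa B^\kappa)$.

Finally, $1/R_n(b)=\phi(y_n)+\alpha$, and $\alpha<1/b=o(1/R_n(b))$ by \eqref{eq:LW}. So $R_n(b)\sim\kappa B^\kappa/L(b^\kappa)$, and \eqref{eq:B} gives the first claim.

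For $b\ge2$, both $L(b)$ and $L(b^\kappa)$ are $\Theta(\min\{n,1+\ln b\})$. This proves the second claim for $b$ above an absolute constant. Below that constant, both sides of the claim are $\Theta(1)$.
\end{proof}

To obtain \eqref{eq:regimes}, note that $L(b),L(b^\kappa)\to n-1$ when $n$ is fixed. When $n/\ln b\to\infty$, we have $\kappa=1/e+o(1/\ln b)$, $L(b)\sim\ln b$ and $L(b^\kappa)\sim(\ln b)/e$.

\section{Distribution-Oblivious Online Algorithms}\label{sec:oblivious}

\subsection{Multi-threshold Algorithm}

The thresholds of~\cite{LW26} grow doubly exponentially. We impose that growth on the \emph{gaps} between thresholds, and scale the gaps by $2/n$.

\begin{tcolorbox}[title=Multi-threshold Algorithm (for $b>65$)]
Form the staircase with $\gamma_t=\gamma_{t-1}^{1/\beta}$ and $d_1=\frac2n\gamma_1^{-n}$, where $\gamma_1\in(0,\beta]$ is chosen so that $\theta_n=b$.

\smallskip
Accept the first $X_t$ with $X_t\le\theta_t$.
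\end{tcolorbox}

We verify below that such a $\gamma_1$ exists. Since $\gamma_t^nd_t=\gamma_t^{n-1}d_{t-1}=\gamma_{t-1}^nd_{t-1}$, this staircase satisfies
\begin{equation}\label{eq:even}
\gamma_t^nd_t=2/n\qquad(1\le t\le n).
\end{equation}

\begin{lemma}\label{lem:potential}
On every $b$-bounded distribution, these thresholds give $\ALG\le\theta_0\cdot\OPT$.
\end{lemma}
\begin{proof}
Let $\bar g_t$ be the average of the unknown $G$ over $J_t$. Define
\[
g_t=\max\{\bar g_t,\gamma_t\}\le1,\qquad \Pi_t=\prod_{j<t}g_j,\qquad \Delta_t=\sum_{j\le t}(g_j-\gamma_j)\ell_j .
\]
Since $G$ is non-increasing, $P_t\le\Pi_t$. Lemma~\ref{lem:stair} gives $\int_0^{\theta_t}G-\theta_{t-1}\le\Delta_t$ and $0\le\Delta_t\le d_t$. By Lemma~\ref{lem:cost},
\[
\ALG\le\theta_0+\sum_{t=1}^n\Pi_t\Delta_t .
\]

Set $d_0=\gamma_1d_1$ and $\Delta_0=\gamma_1\Delta_1$. Then, for every $t\ge1$,
\[
\Delta_t-\Delta_{t-1}=(g_t-\gamma_t)d_t=g_td_t-d_{t-1}.
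\]
Consider the potential $\Phi_t=\Pi_{t+1}(2d_t-\Delta_t)$. We have
\begin{align*}
\Phi_t-\Phi_{t-1}&=\Pi_t\big(2(g_td_t-d_{t-1})-g_t\Delta_t+\Delta_{t-1}\big)\\
&=\Pi_t\big((g_t-\gamma_t)d_t+(1-g_t)\Delta_t\big)\ \ge\ (1-\gamma_1)\,\Pi_t\Delta_t,
\end{align*}
where the inequality uses $d_t\ge\Delta_t$ and $\gamma_t\le\gamma_1$. Hence $\ALG\le\theta_0+(\Phi_n-\Phi_0)/(1-\gamma_1)$.

Let $r_t=g_t/\gamma_t\ge1$. From $d_0=d_n\prod_t\gamma_t$ we get $\Phi_n\le2d_0\prod_tr_t$. We also have $\Delta_0=d_0\frac{\gamma_1}{1-\gamma_1}(r_1-1)$ and $d_0/(1-\gamma_1)=\theta_0-1$. Thus
\[
\ALG\le\theta_0+(\theta_0-1)\Big[2\Big(\prod_{t=1}^nr_t-1\Big)+\frac{\gamma_1}{1-\gamma_1}(r_1-1)\Big].
\]
By AM--GM, $\prod_tr_t-1\le\frac1n\sum_t(r_t^n-1)$ and $r_1-1\le\frac1n(r_1^n-1)$. So the bracket is at most
\[
\frac2n\Big(\frac{r_1^n-1}{1-\gamma_1}+\sum_{t\ge2}(r_t^n-1)\Big)=\sum_t(g_t^n-\gamma_t^n)\ell_t\le\sum_t\bar g_t^{\,n}\ell_t\le\OPT-1 .
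\]
The equality is \eqref{eq:even}, and the last step is Jensen's inequality. We conclude that $\ALG\le\theta_0+(\theta_0-1)(\OPT-1)\le\theta_0\cdot\OPT$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
For $b\le65$, the thresholds of~\cite{LW26} already have ratio at most $65^{1/e}<5$. So let $b>65$.

For $\gamma_1\in(0,\beta]$, write $q=\gamma_1^{-n}\ge e$. Then $d_t=\frac2nq^{\beta^{1-t}}$ and $\ell_1\le2q$, so
\begin{equation}\label{eq:q}
\theta_n\le1+2q+2q^{\beta^{1-n}}\le1+2q+2q^e .
\end{equation}
At $\gamma_1=\beta$ this gives $\theta_n<65$. Indeed, the first bound equals $41$ for $n=2$, and $q\le27/8$ for $n\ge3$. Since $\theta_n$ is continuous in $\gamma_1$ and tends to infinity as $\gamma_1\to0$, some $\gamma_1$ gives $\theta_n=b$.

Now regard the staircase as a known distribution. Its optimal online cost is $\theta_0$. By \eqref{eq:even}, its prophet pays
\[
1+\frac2{n(1-\gamma_1)}+\frac{2(n-1)}n=3+\frac{2}{n(1/\gamma_1-1)}\le3+\frac2{\ln q}.
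\]
Hence $\theta_0\le(3+2/\ln q)R_n(b)\le5R_n(b)$, and Lemma~\ref{lem:potential} applies. By \eqref{eq:q}, $q\to\infty$ uniformly in $n$ as $b\to\infty$, which gives the factor $3+o(1)$.
\end{proof}

\subsection{Separation from the Optimal Online Algorithm}

We exhibit a value that a nearly optimal algorithm must reject at the first step under one distribution and accept under another.

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
Take the extremal staircase of Section~\ref{sec:lb}, and let $M^*$ be its prophet's cost. Write $R=R_n(b)$, so that $\theta_0=RM^*$. Let $\sigma=(1+\gamma_1^n\ell_1)/M^*<1$, and fix $\varepsilon\in(0,1)$ with $(1-\varepsilon)^3\ge\sigma$. Put $x=1+(1-\varepsilon)\ell_1$. Given an oblivious algorithm, let $p$ be the probability that it accepts $X_1$ when $X_1=x$.

\emph{Case 1: $p\ge1-\varepsilon$.}
Let $X=x$ with probability $\gamma_1$, and $X=1$ otherwise. Then $\OPT\le\sigma M^*$ and
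\[
\ALG\ge1+p\gamma_1(x-1)\ge(1-\varepsilon)^2\theta_0 .
\]
The ratio is at least $R/(1-\varepsilon)$.

\emph{Case 2: $p<1-\varepsilon$.}
Take $\eta\in(0,1/n]$ with $(1+\eta)\gamma_1\le1$ and $(1-\eta)\gamma_1\ge\gamma_2$. Modify the staircase on $J_1$ by setting
\[
G=\gamma_1(1+\varepsilon\eta)\ \text{ on }[1,x),\qquad G=\gamma_1(1-(1-\varepsilon)\eta)\ \text{ on }[x,\theta_1).
\]
The integral of $G$ over $J_1$ is unchanged, so still $v_t=\theta_t$ for all $t$. The new distribution has an atom of mass $\eta\gamma_1$ at $x$. Rejecting $X_1$ costs at least $\theta_1$ in expectation, so
\[
\ALG\ge\theta_0+\eta\gamma_1(1-p)(\theta_1-x)\ge\theta_0+\varepsilon^2\eta(\theta_0-1).
\]
For $|u|\le1/n$ we have $(1+u)^n\le1+nu+n^2u^2$. The linear terms cancel over $J_1$, so $\OPT\le(1+n^2\eta^2)M^*$. The ratio is at least
\[
R\cdot\frac{1+\varepsilon^2\eta(1-1/\theta_0)}{1+n^2\eta^2},
\]
which exceeds $R$ for small $\eta$. Neither $\varepsilon$ nor $\eta$ depends on the algorithm, so $\widetilde R_n(b)>R$.

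Now fix $n$ and let $b\to\infty$. It suffices to show that $\varepsilon$ and $\eta$ can be chosen independently of $b$. We have $\theta_0\ge R\to\infty$, and $\gamma_1\to0$ because $\phi(y_n)<1/R$. By \eqref{eq:a}, $(\gamma_2/\gamma_1)^{n-1}\le\gamma_1\to0$. So it remains to keep $\sigma$ away from $1$.

Since $\alpha\le(n-1)\gamma_2^n=o(\gamma_1^n)$, equation \eqref{eq:a} gives $\gamma_2^{n-1}\sim\beta\gamma_1^n$. Hence
\[
\gamma_2^n\ell_2=\gamma_2^{n-1}(1-\gamma_1)\ell_1\sim\beta\gamma_1^n\ell_1,\qquad M^*=(a_1-a_2)\theta_0\le a_1\theta_0\sim n\gamma_1^n\ell_1 .
\]
Therefore $1-\sigma\ge\gamma_2^n\ell_2/M^*\ge\beta/n-o(1)$.
\end{proof}

\subsection{An Asymptotically Optimal Adaptive Algorithm}

Let $k=\ln b$ and $\rho=(eb)^{1/e}k^{1/e-1}$. Fix an integer $m\ge10$, and put $\varepsilon=(\ln m)/m$. We give an algorithm with ratio $(1+O(\varepsilon))\rho$ whenever $k$ and $n/k$ are large enough in terms of $m$. Since $m$ is arbitrary, this and \eqref{eq:regimes} prove Theorem~\ref{thm:adaptive}.

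In this subsection, $O(\cdot)$ hides absolute constants. The notation $o(\cdot)$ refers to $k,n/k\to\infty$ with $m$ fixed, uniformly over distributions and steps.

Define $z(s)=(k+\ln k+1)e^{s-1}+1-2s-\ln k$ on $[0,1]$. Then
\begin{equation}\label{eq:z}
z(0)=1+\ln\rho,\qquad z(1)=k,\qquad z'(s)=z(s)+\ln k+2s-3 .
\end{equation}
Both $z(s)$ and $z'(s)$ equal $ke^{s-1}+O(\ln k)$, and $z''=O(k)$. We now set
\[
\theta_t=e^{z(t/n)},\qquad x_i=e^{z(i/m)},\qquad h_i^*=ke^{i/m-1}.
\]
For $1\le i\le m$, \emph{block $i$} consists of the steps $t<n$ with $(i-1)/m<t/n\le i/m$.

\begin{tcolorbox}[title=Adaptive Algorithm]
Accept the first $X_t\le\tau_t$. Here $\tau_t=\theta_t/m$ if $t$ lies in a \emph{cautious} block, and $\tau_t=\theta_t$ otherwise. In particular, $\tau_n=b$.
\begin{itemize}
\item Blocks $1$, $2$ and $m$ are cautious.
\item After block $1$, let $N_i$ count its values that lie in $(x_1,x_i]$. Let $I$ be the least $i\in\{2,\dots,m-1\}$ with $mN_i\ge h_i^*-h_1^*+3k/m$, or $I=m$ if there is none.
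\item Blocks $I$ and $I+1$ (if it exists) are also cautious.
\end{itemize}
\end{tcolorbox}

Let $C(i)$ be the expected cost of the fixed threshold sequence obtained by setting $I=i$. The thresholds in block $1$ do not depend on $I$, and the later variables are independent of that block. Hence $\ALG=\E[C(I)]$, where $I$ has its law conditioned on all of block $1$ being rejected. (If that event is null, all $C(i)$ coincide.)

\paragraph{High-level Idea.}
We bound the cost of the non-cautious blocks by an integral and the cost of the last step by a boundary term. These two terms add up to at most $\rho\cdot\OPT$. A concentration of mass near a threshold would add a third term, and a cautious block divides that term by $m$. In exchange, the cautious blocks inflate our bound on the survival probabilities by a factor of only $m^{10/m}=1+O(\varepsilon)$.

\medskip
Fix any value of $I$. Write $M=\OPT$, $F_t=F(\tau_t)$, $P_t=\prod_{j<t}G(\tau_j)$ and $\psi_t=\theta_tP_t$. Define
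\[
f(s)=G(e^{z(s)})^n\,e^{z(s)}z'(s),\qquad \Psi(s)=(1-s)e^{1-s}+\int_0^se^{u-s}f(u)\,\d u .
\]
By \eqref{eq:opt}, $\int_0^1f\le M-1$. Also $\Psi(0)=e$ and $\Psi'=f-e^{1-s}-\Psi$ almost everywhere. Integrating gives
\begin{equation}\label{eq:Psi}
\Psi(1)+\int_0^1\Psi=1+\int_0^1f\le M .
\end{equation}
It also follows that the maximum and the total variation of $\Psi\ge0$ are $O(M)$.

\begin{lemma}\label{lem:survival}
\begin{enumerate}
\item[(a)] For $x\in[1,b]$, we have $nF(x)\ge\ln(x/M)-o(k)$. In particular, $nF_t\ge ke^{t/n-1}-\ln M-o(k)$.
\item[(b)] $\psi_1=O(\rho)$, and $\psi_{t+1}\le\psi_t\exp\big((\ln M+O(\ln k))/n\big)$.
\item[(c)] $\psi_t\le\rho\big(\Psi(t/n)+O(\varepsilon M)\big)$. In particular, $\psi_t=O(\rho M)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from $G(x)\le(M/x)^{1/n}$ and $k=o(n)$. Part (b) follows from $\theta_1\sim e\rho$, $G(\tau_t)\le(mM/\theta_t)^{1/n}$ and $n\ln(\theta_{t+1}/\theta_t)=\ln\theta_t+O(\ln k)$.

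For (c), let $c_j=m^{-2}$ on cautious steps and $c_j=1$ on the others. Put
\[
r_j=c_j\cdot n(\theta_j-\theta_{j-1})\,e^{j/n-1}\,G(\tau_j)^n .
\]
We have $n(\theta_j-\theta_{j-1})=(1+o(1))\,\theta_j\,ke^{j/n-1}$, so \eqref{eq:z} gives
\[
\ln\big(n(\theta_j-\theta_{j-1})e^{j/n-1}\big)=z'(j/n)+1+o(1).
\]
Let $s=t/n$. Summing over $j<t$ and dividing by $n$ turns the right side into $z(s)-z(0)+s+o(1)$, since the Riemann sum has error $O(k/n)$. At most five blocks are cautious. Therefore
\[
\psi_t\le(1+o(1))\,m^{10/m}\,\rho\,e^{1-s}\prod_{j<t}r_j^{1/n}.
\]
By AM--GM, with $n-t+1$ extra factors equal to $1$, the product is at most $1-s+\frac1n+\frac1n\sum_{j<t}r_j$.

Since $G$ is non-increasing, the non-cautious steps contribute at most $e^{1/n}\int_0^se^{u-1}f(u)\,\d u$ to $\frac1n\sum_{j<t} r_j$. The cautious steps contribute at most $m^{-2}\int_0^\infty G(x/m)^n\,\d x=M/m$. Thus $e^{1-s}\prod_{j<t}r_j^{1/n}\le\Psi(s)+O(M/m)$, and (c) follows.
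\end{proof}

\begin{lemma}\label{lem:run}
Let $S=\{t_0,\dots,t_1\}$ be a set of consecutive steps.
\begin{enumerate}
\item[(a)] The cost of $S$ is at most $O(k)\cdot\max_{t\in S}\psi_t$.
\item[(b)] If $\tau_t$ increases on $S$ and $F_{t_0}>0$, the cost of $S$ is at most
\[
P_{t_0}\,\E[X\mid X\le\tau_{t_0}]+\sum_{t_0<t\le t_1}\tau_tP_t\ln\frac{F_t}{F_{t-1}} .
\]
\item[(c)] If $S$ is a block and $nF_{t_0}\ge k/10$, its cost is $O(\rho M)$. If the block is also cautious, its cost is $O(\rho M/m)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $z'\le2k$, the cost of $S$ is at most
\begin{equation}\label{eq:abel}
\sum_{t\in S}\theta_t(P_t-P_{t+1})\le\theta_{t_0}P_{t_0}+\sum_{t_0<t\le t_1}(\theta_t-\theta_{t-1})P_t\le\psi_{t_0}+\frac{2k}n\sum_{t_0<t\le t_1}\psi_t .
\end{equation}
This proves (a).

For (b), note that $\sum_{j=t}^{t_1}P_j\le P_t/F_t$. Within $S$, values in $(\tau_{t-1},\tau_t]$ can be accepted only from step $t$ on. They therefore contribute at most $\tau_t(F_t-F_{t-1})P_t/F_t\le\tau_tP_t\ln(F_t/F_{t-1})$. In the same way, values at most $\tau_{t_0}$ contribute at most the first term.

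For (c), let $W=\max_{t\in S}\tau_tP_t$. By (b), the initial steps with $nF_t\le3k$ cost at most $(1+\ln30)W$. On the remaining steps of the block, $\tau_{t+1}P_{t+1}\le e^{-k/n}\tau_tP_t$. Inequality \eqref{eq:abel}, with $\tau_t$ in place of $\theta_t$, bounds their cost by a geometric series of total $O(W)$. Now apply Lemma~\ref{lem:survival}(c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adaptive}]
We show that $\ALG\le(1+O(\varepsilon))\rho M$. For any $I$, the last step costs at most
\begin{equation}\label{eq:last}
\psi_n\le\rho\,\Psi(1)+O(\varepsilon\rho M).
\end{equation}

\emph{Case 1: $M>b^{0.7}$.}
Here $\ALG\le b\le\rho M$.

\emph{Case 2: $e^{\sqrt k}<M\le b^{0.7}$.}
By Lemmas~\ref{lem:survival}(b) and~\ref{lem:run}(a), the steps before block $m$ cost at most $k^{O(1)}\rho M^{1-1/m}=o(\rho M)$. In block $m$, Lemma~\ref{lem:survival}(a) gives $nF_t\ge(e^{-1/m}-0.7-o(1))k\ge k/10$. This block is cautious, so it costs $O(\rho M/m)$. Together with \eqref{eq:last} and \eqref{eq:Psi}, this gives the required bound for every $I$.

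\emph{Case 3: $M\le e^{\sqrt k}$.}
Now Lemma~\ref{lem:run}(c) applies to every block. So the cautious blocks cost $O(\rho M/m)$ in total, and $C(i)=O(m\rho M)$ for every $i$. Let $h_i=nF(x_i)$, which is at least $h_i^*-o(k)$ by Lemma~\ref{lem:survival}(a). Call $i\le m-1$ \emph{high} if $h_i\ge h_i^*+2k/m$.

We claim that if $i$ is high, then the steps after block $i+1$ cost $o(\rho M)$, whatever $I$ is. All but $O(1+n\ln m/k)=o(n)$ steps of block $i+1$ have $\tau_t\ge x_i$. Since $h_{i+1}^*-h_i^*\le k/m$, each of these steps satisfies
\[
\psi_{t+1}\le\psi_t\exp\Big(\frac{h_{i+1}^*+O(\ln k)-h_i}{n}\Big)\le\psi_t\,e^{-k/(2mn)} .
\]
There are at least $n/(2m)$ of them. Using Lemma~\ref{lem:survival}(b) on all other steps, we get $\psi_t\le k^{O(1)}e^{-k/(4m^2)}\rho M$ after block $i+1$. Lemma~\ref{lem:run}(a) now proves the claim.

If $1$ is high, we are done, because blocks $1$ and $2$ are cautious. So assume that $h_1<h_1^*+2k/m$. Then $G(\tau_t)\ge G(x_1)=1-o(1)$ throughout block $1$. Condition on this block being rejected. Its values remain independent, and $X_t$ lies in $(x_1,x_i]$ with probability $(h_i-h_1)/(nG(\tau_t))$. So $mN_i$ has mean $(1+o(1))(h_i-h_1)$ and variance $O(mh_i)$.

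Since $h_i\ge k/3$, Chebyshev's inequality shows that with probability $1-o(1)$ we have $mN_i=h_i-h_1+o(h_i)$ for all $i$. The complementary event contributes $o(1)\cdot O(m\rho M)=o(\rho M)$ to $\E[C(I)]$. On the good event, the definition of $I$ implies that
\begin{itemize}
\item $h_i\le h_i^*+6k/m$ for all $1\le i<I$, and
\item either $I=m$ or $I$ is high.
\end{itemize}

Fix such an $I$. By the claim, the blocks after $I+1$ cost $o(\rho M)$. It remains to bound the cost of blocks $3,\dots,I-1$, if there are any. They form a run $\{t_0,\dots,t_1\}$ with $\tau_t=\theta_t$. On this run, the first property and Lemma~\ref{lem:survival}(a) give
\begin{equation}\label{eq:logF}
\ln F_t=\ln\frac{k}{en}+\frac tn+O\Big(\frac1m\Big).
\end{equation}

We apply Lemma~\ref{lem:run}(b). Since $x_1=o(\theta_{t_0})$ and $F(x_1)\ge(1-O(1/m))F_{t_0}$,
\[
\E[X\mid X\le\theta_{t_0}]\le x_1+\theta_{t_0}\Big(1-\frac{F(x_1)}{F_{t_0}}\Big)=O\Big(\frac{\theta_{t_0}}m\Big).
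\]
So the first term in that lemma is $O(\rho M/m)$. The logarithms in the second term are non-negative and sum to $O(1)$. By Lemma~\ref{lem:survival}(c), the second term is at most
\[
\rho\sum_{t_0<t\le t_1}\Psi(t/n)\,(\ln F_t-\ln F_{t-1})+O(\varepsilon\rho M)\le\rho\int_0^1\Psi+O(\varepsilon\rho M).
\]
For the inequality, substitute \eqref{eq:logF}. The term $t/n$ yields part of a Riemann sum for $\int_0^1\Psi$. The error term contributes $O(M/m)$ to the sum after summation by parts, because $\Psi$ has maximum and total variation $O(M)$.

Adding \eqref{eq:last} and using \eqref{eq:Psi}, we obtain $C(I)\le(1+O(\varepsilon))\rho M$.
\end{proof}

\section{Conclusion}

For known $b$-bounded IID distributions, the optimal ratio is now determined exactly, and in closed form up to a factor $1+o(1)$. Without the distribution, the ratio is always strictly larger, but by a factor of at most $5$. This factor tends to $1$ when $b\to\infty$ and $n/\ln b\to\infty$.

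We have not determined $\widetilde R_n(b)$ exactly. When $b\to\infty$ and $n=O(\ln b)$, we know it only within a factor $3+o(1)$. It would be interesting to find how fast $n$ must grow with $b$ for $\widetilde R_n(b)/R_n(b)$ to tend to $1$.

\appendix
\section{The Worst Case over \texorpdfstring{$n$}{n}}\label{app:limit}

The integral below is the one in Kertz's equation~\cite{Ker86}, with an upper limit that depends on $b$. The device of splitting a variable into IID copies is standard; see, e.g.,~\cite{LPP21}.

\begin{theorem}
For every $b>1$, we have $\sup_nR_n(b)=\lim_{n\to\infty}R_n(b)=1/(1-\alpha(b-1))$, where $(\alpha,y)\in(0,1)^2$ is the unique solution of
\[
\int_0^y\frac{\d u}{u-u\ln u+\alpha}=1,\qquad y-y\ln y+\alpha b=1 .
\]
As $b\to\infty$, this value is $(1+o(1))(eb)^{1/e}/(\ln b)^{1-1/e}$.
\end{theorem}
\begin{proof}
There is at most one solution, since the first equation makes $y$ increase with $\alpha$ and the second makes it decrease.

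Write $\phi_n$, $\alpha_n$ and $y_{n,j}$ for the objects in Theorem~\ref{thm:exact}. The increasing functions $\phi_n$ converge pointwise on $[0,1]$ to the continuous function $u-u\ln u$, so they converge uniformly. Hence every limit point $(\alpha,y)$ of $(\alpha_n,y_{n,n})$ satisfies the second equation.

Recursion \eqref{eq:rec} says that $y_{n,j}-y_{n,j-1}=(\phi_n(y_{n,j-1})+\alpha_n)/(n-1)$. Thus
\[
\sum_{j=1}^n\frac{y_{n,j}-y_{n,j-1}}{\phi_n(y_{n,j-1})+\alpha_n}=\frac n{n-1}.
\]
The left side is an upper Riemann sum for $\int_0^{y_{n,n}}\d u/(\phi_n(u)+\alpha_n)$, with mesh at most $2/(n-1)$. If $\alpha=0$, then $y=1$, and Fatou's lemma would bound the divergent integral $\int_0^1\d u/(u-u\ln u)$ by $1$. So $\alpha>0$, and the Riemann sums converge to give the first equation. This identifies $\lim_nR_n(b)$.

Next, given an instance with $n$ variables and survival function $G$, consider $jn$ variables with survival function $G^{1/j}$. The minima of consecutive groups of $j$ variables form the original instance, so $\OPT$ is unchanged. Seeing a whole group at once can only help the online algorithm. Therefore $R_n(b)\le R_{jn}(b)$, and letting $j\to\infty$ shows that the limit equals the supremum.

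Finally, for each $b$ choose $n\ge b$ with $R_n(b)$ within a factor $1+1/b$ of the limit, and apply \eqref{eq:regimes}.
\end{proof}

\end{document}
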